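\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}

\def\<{\langle}
\def\>{\rangle}
\def\d{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Mrt}{\mathcal{M}^{\mathrm{rt}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fd}{\mathfrak{d}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{All tautological equations in $\Mrt_{4,n}$ via symplectic invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All tautological equations on the moduli spaces of genus 4 curves with
rational tails are determined, for any number of marked points, in Chow and in
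cohomology. They follow from one equation on ten points and the genus zero
equations. In particular, Pixton's conjecture holds on $\Mrt_{4,n}$ for
every $n$.
\end{abstract}

\maketitle

\section{Introduction}

Arcara and Lee \cite{AL} derived an equation on $\Mbar_{3,1}$ from an
invariance condition, as part of a program to find all tautological equations.
Here we find all of them in genus 4, on the open set
$\Mrt_{4,n}\subset\Mbar_{4,n}$ of curves which have a smooth component of
genus 4. We work over $\CC$, with rational coefficients.

The argument has two steps.
\begin{enumerate}
\item The invariant theory of $\Sp(8)$ supplies one equation. Its consequences
reduce the tautological rings, for all $n$ at once, to nine classes.
\item None of the nine can be eliminated. The essential case is the fourth
power of the Gross--Schoen cycle, which we detect by deforming the curve
$z^3=w^5-w$ to first order.
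\end{enumerate}
Both steps are done by hand.

The expected answer comes from Pixton \cite{Pi1}, who conjectured that his
3-spin relations, proved in \cite{PPZ,Ja}, are all the equations. This cannot
be taken for granted when $n$ is large. It fails in the cohomology of
$\Mbar_{2,14}$ \cite{CKP}, and a counterexample in Chow has been announced in
genus $10^{60}$ \cite{OAI}. For rational tails, the rings are known in genus 2
\cite{Ta} and in genus 3 \cite{PTY}. They are Gorenstein, so that intersection
numbers decide whether a class vanishes. In genus 4 they no longer do, and this
is why step (2) is needed.

Let $\cC^n$ be the $n$-th fiber power of the universal curve over $\cM_4$. Its
tautological Chow ring $R^*(\cC^n)$ is generated by the diagonals
$\Delta_{ij}$, the canonical classes $K_i$ and the classes $\kappa_a$ of
$\cM_4$. Let $C$ be a smooth curve of genus 4, and let $V_\lambda$ be the
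irreducible representation of $\Sp(H^1(C))$ with highest weight $\lambda$.

\begin{theorem*}
Let $n\ge0$.

\textup{(a)} Every equation among tautological classes on $\cC^n$, in Chow or
in cohomology, follows by products, pull-backs and push-forwards from
\begin{equation}\label{main}
 \sum_M\ \prod_{\{i,j\}\in M}
 \Big(\Delta_{ij}-\frac{K_i+K_j}{6}+\frac{\kappa_1}{36}\Big)=0
 \qquad\text{in } R^5(\cC^{10}),
\end{equation}
where $M$ runs over the partitions of $\{1,\dots,10\}$ into pairs.

\textup{(b)} Pixton's relations are all the tautological equations on
$\Mrt_{4,n}$, and $R^*(\Mrt_{4,n})$ injects into cohomology.

\textup{(c)} The dimension of $R^d(\cC^n)$ is the sum, over the nine columns
below, of the multiplicity of $V_\lambda$ in $H^{2d-k}(C^n)$.
\[
\begin{array}{c|ccccccc|cc}
\text{class}&1&\gamma&c&\varphi&\gamma^2&c\gamma&c^2&\gamma^3&\gamma^4\\ \hline
k&0&1&2&2&2&3&4&3&4\\
\lambda&0&111&0&11&2211&111&0&3222&3333
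\end{array}
\]
\end{theorem*}

In the table $c=\kappa_1/12$, $\varphi$ is the Faber--Pandharipande cycle on
$\cC^2$, and $\gamma$ is the Gross--Schoen cycle on $\cC^3$. They are defined
in Section~2. Powers are external, so $\gamma^4$ lives on $\cC^{12}$.

\begin{remarks*}
(i) The closest earlier work is by Petersen, Tavakol and Yin \cite{PTY}. The
decomposition of $R^*(\cC^n)$ according to the $V_\lambda$ is theirs, and they
applied it for $g\le4$. Their genus 4 answer, which we quote from memory, is a
Gorenstein ring given by the first seven columns. Our result agrees with this
for $n\le8$ and contradicts it for $n\ge9$, where the last two columns lie in
the kernel of the intersection pairing. We have not located the source of the
discrepancy. We use none of their genus 4 calculations, and the nonvanishing is
proved in full in Section~4.

(ii) Pixton's conjecture has been verified by computer for a few other rings
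which are not Gorenstein, such as those of $\cM_6^{\mathrm{ct}}$ \cite{CLS} and
$\cM_{25}$ \cite{Pi2}. The Theorem gives an infinite family.

(iii) The idea of obtaining equations from symplectic invariant theory is
Morita's \cite{Mo}, and the operator $\fd$ below is modeled on Polishchuk's
\cite{Po}. Section~4 uses infinitesimal invariants in the manner of Griffiths
\cite{Gr} and Green--Griffiths \cite{GG}. The quadratic differentials which
appear there are those of B.~Harris \cite{Ha}, and the end of the argument is a
form of the adjoint method of Collino--Pirola \cite{CP}.

(iv) By (b), any equation on $\Mbar_{4,n}$ is a Pixton relation plus an
equation among graphs with no vertex of genus 4. We do not determine the
latter, and we prove nothing for $g\ge5$.
\end{remarks*}

\section{Classes on $\cC^n$}

Let $A_n$ be the algebra of formal tautological classes on $\cC^n$. It has a
basis of products of a $\kappa$-monomial with $\prod_B\Delta_BK_B^{a_B}$. Here
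$B$ runs over the blocks of a partition of $\{1,\dots,n\}$, $\Delta_B$ is the
small diagonal of the block, and $K_B$ is $K_i$ for any $i\in B$. Products,
pull-backs and push-forwards are given by the usual rules, with
$\Delta_{ij}^2=-K_i\Delta_{ij}$, $\kappa_0=6$ and $\kappa_{-1}=0$.

We attach a variable $f_i$ to the $i$-th point and write
\[
 \<K^af_{i_1}\cdots f_{i_b}\>=\Delta_BK_B^a\quad\text{for }B=\{i_1,\dots,i_b\},
 \qquad \<K^a\>=\kappa_{a-1}.
\]
An element of $A_n$ is then a polynomial in brackets, multilinear in
$f_1,\dots,f_n$. A bracket inside another bracket is treated as a scalar. An
expression with a repeated variable stands for its polarization. The
tautological operations become the following.
\begin{itemize}
\item Multiply by an expression in new variables.
\item Substitute for a variable a polynomial in $K$, other variables and
brackets. For instance, $f_i\mapsto1$ forgets a point, and $f_i\mapsto f_if_j$
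pushes forward along a diagonal.
\item Contract two variables, that is, restrict to their diagonal and forget
the point. If both are called $f$, the rules are $\<af\>\<bf\>=\<ab\>$ and
$\<aff\>=-\<Ka\>$.
\end{itemize}

Put
\[
 c=\frac{\kappa_1}{12},\qquad e=\frac{K-c}{6},\qquad s=\<e^3\>,\qquad
 p(f)=f-\<ef\>-\<f\>e .
\]
Since $\<1\>=\<e^2\>=0$ and $\<e\>=1$, the operator $p$ is a projector. On a
fiber it is the K\"unneth projector onto $H^1(C)$. The letters $x,y,z,u,v,w$
denote variables of the form $p(f)$, so that $\<x\>=\<ex\>=0$. An expression in
such variables is called \emph{primitive}. The letters $u,v,w$ always occur
twice and are contracted, which gives
\begin{equation}\label{contr}
 \<av\>\<bv\>=\<ab\>-\<a\>\<eb\>-\<ea\>\<b\>,\qquad
 \<avv\>=-8\<ea\>-c\<a\>.
\end{equation}
In particular $\<vv\>=-8$, $\<evv\>=-c$ and $\<xvv\>=0$. We set
\[
 Q=\<x^2\>,\qquad \varphi=\<ex^2\>,\qquad \gamma=\<x^3\>.
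\]
A primitive class of codimension $d$ on $n$ points has \emph{level} $k=2d-n$.
Thus $\<e^ax_1\cdots x_b\>$ has level $2a+b-2$, and $c$ has level 2.

The factors in \eqref{main} are $\<x_ix_j\>=\Delta_{ij}-e_i-e_j$, so
\eqref{main} is the polarization of $Q^5=0$. Let $J_n\subset A_n$ be the span
of everything obtained from its left side by the operations above. It is an
ideal. We check in Section~5 that $J_n$ consists of Pixton relations, so that
it vanishes in Chow.

Let $N_n$ be the space of primitive classes spanned by those in $J_n$ and those
with a factor $\<x_ix_j\>$. We write $\equiv$ for congruence modulo $N_n$, and
$\bar A_n$ for the primitive classes modulo $N_n$.

\begin{lemma}\label{weyl}
There is an $\fS_n$-equivariant operator $t_n$ on primitive classes modulo
$J_n$, made of tautological operations and preserving the codimension, such
that:
\begin{enumerate}
\item[(i)] $t_nE\equiv E$ for all $E$, and $t_nN_n\subset J_n$;
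\item[(ii)] if all contractions of $E$ lie in $J_{n-2}$, then $E-t_nE\in J_n$.
\end{enumerate}
Moreover, only Young diagrams with at most four columns occur in the
$\fS_n$-module $\bar A_n$.
\end{lemma}

\begin{proof}
For a pairing $M$ of $2n$ variables, the class $\prod_M\<x_ix_j\>$ acts as a
correspondence, both on primitive classes in $n$ variables and on
$H^{\otimes n}$, where $H=H^1(C)$. These classes span the Brauer algebra. By
the first fundamental theorem for the symplectic group, this algebra surjects
onto $\End_{\Sp}(H^{\otimes n})$. By the second, the kernel is spanned by the
products of a Pfaffian on ten of the variables with a pairing of the others
\cite{We,DP}. As $H$ has odd degree, this Pfaffian is \eqref{main}. Hence the
semisimple algebra $\End_{\Sp}(H^{\otimes n})$ acts on primitive classes modulo
$J_n$.

Let $\epsilon_{ij}$ be contraction of $x_i,x_j$ followed by multiplication by
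$\<x_ix_j\>$. Since $\<vv\>\neq0$, its image consists of all multiples of
$\<x_ix_j\>$. The left ideal and the right ideal generated by the
$\epsilon_{ij}$ coincide: both are spanned by the pairings which are not
permutations. This ideal is generated by a central idempotent $1-t_n$, and (i)
and (ii) follow.

On $H^{\otimes n}$, the operator $t_n$ projects onto the traceless tensors. By
Weyl's construction \cite{We}, these form the sum of the
$V_\lambda\otimes\sigma_{\lambda^T}$, where $\lambda$ is a partition of $n$
with at most four rows and $\sigma_{\lambda^T}$ is a Specht module. The
transpose appears because $H$ is odd. So the central idempotent of a diagram
with more than four columns annihilates $t_n$, and by (i) it annihilates
$\bar A_n$.
\end{proof}

\section{Setting $Q^5=0$}

All equalities in this section hold modulo $J$. Write $\d_y$ for the derivative
with respect to $x$ in the direction $y$. The operators
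\[
 \ft F=\<uvw\>\,\d_u\d_v\d_wF,\qquad \fd F=\<xuv\>\,\d_u\d_vF
\]
send equations to equations. When they are applied, any term containing a
factor such as $\<uv\>$ drops out, because $\<xvv\>=0$.

Put $m=\<e^2x\>$ and $r=\<ex^3\>$. From \eqref{contr},
\[
 \<auv\>\<buv\>=\<abuu\>-\<au\>\<ebu\>-\<eau\>\<bu\>,
\]
and therefore
\begin{gather}
 \<xuv\>\<yuv\>=-10\<exy\>-c\<xy\>,\qquad \<uvw\>\<uvw\>=18c,\label{two}\\
 \<xuv\>\<euv\>=-9m,\qquad \<xuvw\>\<uvw\>=(64+9+8)m=81m.\notag
\end{gather}

We start by applying $\ft$ twice. We have $\ft(Q^5)=480\,Q^2\gamma$, and
\[
 \ft(Q^2\gamma)=72\big(\<x^4\>-2Q\varphi\big)+72\,Q(-10\varphi-cQ)+108\,cQ^2 .
\]
Hence
\begin{equation}\label{four}
 \<x^4\>=12\,Q\varphi-\tfrac12cQ^2 .
\end{equation}
Applying $\ft$ to \eqref{four} gives $24\cdot81\,m=12\cdot(-108)\,m$, so $m=0$.
On substituting $p(a)$ for $x$, this reads
\begin{equation}\label{esq}
 \<e^2a\>=s\<a\>\qquad\text{for every }a .
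\end{equation}
It also shows that $p(ex)=ex$. So from now on $ex$ may be substituted for a
primitive variable.

Next, $\fd\<x^4\>=12(-10r-c\gamma)$, $\fd(Q\varphi)=8r$ and
$\fd(Q^2)=8\gamma$. Applying $\fd$ to \eqref{four} therefore gives
$216\,r=-8c\gamma$, that is,
\begin{equation}\label{egamma}
 \<exyz\>=-\tfrac1{27}c\<xyz\>.
\end{equation}
Substitute $ex$ for $x$ in \eqref{egamma} and in the first equation of
\eqref{two}. This yields
\[
 s\gamma=\tfrac1{729}c^2\gamma,\qquad 37\,c\varphi=-(270s+c^2)Q .
\]
Contracting the second equation gives $-37c^2=8(270s+c^2)$. We conclude that
\begin{equation}\label{scalars}
 s=-\tfrac1{48}c^2,\qquad c\varphi=\tfrac18c^2Q,\qquad c^2\gamma=0,\qquad c^3=0,
\end{equation}
where the last equation is the contraction of the previous one with $\gamma$.
As a check, $\kappa_2=\<(6e+c)^3\>=216s+18c^2=\frac3{32}\kappa_1^2$, which is
Faber's equation on $\cM_4$ \cite{Fa1}.

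Finally, differentiate \eqref{four} in the direction $p(a)$:
\begin{equation}\label{cube}
 \<x^3a\>=\<x^3\>\<ea\>+\<ex^3\>\<a\>+6\<ex^2\>\<xa\>
 +\<x^2\>\big(6\<exa\>-\tfrac12c\<xa\>\big).
\end{equation}

From here on, the factors in a product of $\gamma$'s and $\varphi$'s are taken
in disjoint sets of variables.

\begin{lemma}\label{span}
For each $n$ and $k$, the level $k$ part of $\bar A_n$ is zero, unless the
table has a column with this $k$ and with $|\lambda|=n$. In that case it is
generated as an $\fS_n$-module by the class in that column, and it is either
$\sigma_{\lambda^T}$ or zero.
\end{lemma}

\begin{proof}
By \eqref{esq} and \eqref{scalars}, all scalars are polynomials in $c$, and we
only need the brackets $\<e^ax_1\cdots x_b\>$ with $a\le1$ and $b\ge2$. For
$b\ge5$ they are $\equiv0$ by Lemma~\ref{weyl}, being symmetric in $b$
variables. By \eqref{four}, $\<x_1x_2x_3x_4\>\equiv0$. Substituting $ex_1$ for
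$x_1$ in the polarization of \eqref{four} shows that $\<ex_1x_2x_3x_4\>$ is
congruent to a combination of products $\varphi\varphi$. So the monomials in
$c,\varphi,\gamma$ span. By \eqref{scalars},
$c\varphi\equiv c^2\gamma\equiv c^3\equiv0$. Three more products vanish.

\emph{The product $\gamma\varphi$.} Taking $a=y^2$ in \eqref{cube} gives
\[
 \<x^3\>\<ey^2\>+6\<ex^2\>\<xy^2\>\equiv0.
\]
For a 3-element subset $S$ of five variables, let $X_S$ be $\gamma$ in the
variables $S$ times $\varphi$ in the other two. The polarized equations are
\[
 X_S+2\sum_{|S\cap S'|=1}X_{S'}\equiv0 .
\]
The determinant of this system is odd, so every $X_S\equiv0$.

\emph{The product $\varphi\varphi$.} The primitive classes of level 3 in three
variables are spanned by $\<exyz\>$, $c\<xyz\>$ and the $\<xy\>\<e^2z\>$, so
they are multiples of $c\gamma$. Thus $\gamma\varphi\equiv0$ implies that
$\gamma\varphi$ is divisible by $c$ modulo $J$. Contract two variables of the
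factor $\gamma$ with another $\gamma$. By \eqref{two}, $\varphi\varphi$ is $c$
times a primitive class of level 2 in four variables. Such a class is a
combination of $\<x_1x_2x_3x_4\>$ and multiples of the $\<x_ix_j\>$, so
$\varphi\varphi\equiv0$.

\emph{The product $c\gamma\gamma$.} Taking $a=y^3$ in \eqref{cube} and using
\eqref{egamma} gives $-\frac2{27}c\<x^3\>\<y^3\>\equiv0$.

This leaves $c$, $c^2$, $\varphi$, $c\gamma$ and the powers $\gamma^k$. The
first four are symmetric in their variables. The class $\gamma^k$ generates a
quotient of the permutation module of $\fS_{3k}/(\fS_3\wr\fS_k)$. After
transposition, the constituents of this module with at most four columns
correspond to those of the $\mathrm{GL}_4$-module
$\bigwedge^k(\bigwedge^3\CC^4)$. Now $\bigwedge^3\CC^4$ is the dual of $\CC^4$
twisted by the determinant. So $\bigwedge^k(\bigwedge^3\CC^4)$ is irreducible
for $k=1,2,3,4$, of highest weight $111$, $2211$, $3222$, $3333$, and it is
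zero for $k\ge5$.
\end{proof}

By induction on $n$, every primitive class is, modulo $J$, a combination of
classes from the table of the same level, multiplied by factors $\<x_ix_j\>$.

\section{The fourth power of $\gamma$}

\begin{lemma}\label{nonzero}
The class $\gamma^4\in R^8(\cC^{12})$ is not cohomologous to the product of
$\kappa_1$ with an algebraic cycle.
\end{lemma}

The proof occupies this section. We construct a linear functional $\ell$ which
vanishes on such products and on homologically trivial cycles, and then
compute $\ell(\gamma^4)$.

\subsection*{The curve}
From now on $C$ is the genus 4 curve $z^3=w^5-w$. A basis of its holomorphic
differentials is
\[
 (\omega_1,\omega_2,\omega_3)=\big(1-w^2,\ i(1+w^2),\ 2w\big)\frac{dw}{z^2},
 \qquad \omega_4=\frac{dw}{z}.
\]
The first three have no common zero and satisfy
\begin{equation}\label{cone}
 \omega_1^2+\omega_2^2+\omega_3^2=0 .
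\end{equation}
Let $W$ be their span. Let $\chi_1,\dots,\chi_4$ be the antiholomorphic
differentials with $\int\omega_i\wedge\chi_j=\delta_{ij}$. In this section
$H=H^{1,0}(C)\oplus H^{0,1}(C)$.

The products $W\cdot W$ span a 5-dimensional subspace of the 9-dimensional
space $H^0(K_C^2)$. Its annihilator $G\subset H^1(T_C)$ has dimension 4, and
$G^*=H^0(K_C^2)/W\cdot W$. An element $\xi\in G$ acts on $H$: it maps
$H^{1,0}$ to $H^{0,1}$ by cup product, and it kills $H^{0,1}$. By the
definition of $G$,
\begin{equation}\label{xiW}
 \xi W\subset\CC\chi_4 .
\end{equation}
Endomorphisms of $H$ will act on tensors as derivations.

\subsection*{The functional}
Choose a family of smooth curves $X\to B$ over a smooth affine fourfold, with
fiber $C$ at a point $b$, whose Kodaira--Spencer map identifies $T_bB$ with
$G$. Let $X^n$ be the fiber power. A cycle $Z$ of codimension $d$ on $X^n$ has
a class in $H^d(X^n,\Omega^d)$, which restricts to
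\[
 [Z]\in H^d\big(C^n,\Omega^d_{X^n}|_{C^n}\big).
\]
If $Z$ is homologically trivial, then $[Z]=0$. Indeed, take a smooth
compactification $\bar X^n$ with normal crossing boundary. The class of the
closure of $Z$ vanishes in $H^d(\bar X^n,\Omega^d(\log))$, since this group is
$\mathrm{gr}_F^dH^{2d}(X^n,\CC)$ \cite{De}. Also $[Z]=0$ if $Z$ is a multiple
of $\kappa_1$, since $H^1(B,\Omega^1)=0$.

Choose a basis $\xi_j$ of $G$, with dual basis $dt_j$, and a smooth splitting
of
\[
 0\to\mathcal O_C\otimes G^*\to\Omega^1_X|_C\to K_C\to0 .
\]
In this splitting a holomorphic differential $\omega$ satisfies
$\db\omega=\sum_j\mu_j\omega\wedge dt_j$, where $\mu_j$ is a Beltrami
differential representing $\xi_j$. (This fixes the sign of the
Kodaira--Spencer map.) Write
\[
 \mu_j\omega=\xi_j\omega+\db h_j,
\]
with $\xi_j\omega$ antiholomorphic and $h_j$ a smooth function depending
linearly on $\omega$. Define $\hat\omega=\omega-\sum_jh_j\,dt_j$, and
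$\hat\chi=\chi$ for antiholomorphic $\chi$. For a tensor
$\Theta=a_1\otimes\dots\otimes a_n$ put
$\hat\Theta=\mathrm{pr}_1^*\hat a_1\wedge\dots\wedge\mathrm{pr}_n^*\hat a_n$,
and extend linearly to $H^{\otimes n}$. Then
\[
 \db\hat\Theta=-\sum_jdt_j\wedge\widehat{\xi_j\Theta}.
\]
So a tensor $\Theta\in H^{\otimes12}$ of type $(8,4)$ which is killed by $G$
defines a class in $H^4(C^{12},\Omega^8_{X^{12}}|_{C^{12}})$. For $Z$ of
codimension 8 we set
\[
 \ell(Z)=\int_{C^{12}}[Z]\wedge\hat\Theta\ \in\ \textstyle\bigwedge^4G^* .
\]

Here is our choice of $\Theta$. Let $L=W\oplus\CC\chi_4$. The space
$\bigwedge^3L\subset H^{\otimes3}$ has the basis
\[
 \tau_1=\omega_2\wedge\omega_3\wedge\chi_4,\quad
 \tau_2=\omega_3\wedge\omega_1\wedge\chi_4,\quad
 \tau_3=\omega_1\wedge\omega_2\wedge\chi_4,\quad
 \tau_4=\omega_1\wedge\omega_2\wedge\omega_3 .
\]
By \eqref{xiW}, $G$ acts nilpotently on $\bigwedge^3L$. It therefore kills
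\[
 \Theta_0=\sum_{\pi\in\fS_4}\operatorname{sgn}(\pi)\,
 \tau_{\pi(1)}\otimes\tau_{\pi(2)}\otimes\tau_{\pi(3)}\otimes\tau_{\pi(4)},
\]
which has type $(9,3)$. Define $\nu\in\End(H)$ by $\nu\omega_i=\chi_i$ for
$i\le3$, $\nu\omega_4=0$ and $\nu\chi_j=0$. On $H$ we have $\nu\xi=\xi\nu=0$
for $\xi\in G$, so the derivations $\nu$ and $\xi$ commute. Hence
\[
 \Theta=\nu\,\Theta_0
\]
has type $(8,4)$ and is killed by $G$.

\subsection*{The value on $\gamma^4$}
Integrating a form against the class of a diagonal means integrating its
restriction to that diagonal. Fix a Dolbeault form representing $K$. Each
monomial of $\gamma$ can then be integrated against $\hat\tau$, for any
$\tau\in H^{\otimes3}$, whether or not $\hat\tau$ is closed. Call the total
$I(\tau)$. By type, $I(\tau)\in G^*$ if $\tau$ has type $(2,1)$, and
$I(\tau)=0$ for the other types. The integral over $C^{12}$ factors over the
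four triples of points. Since $I(\tau_4)=0$, only the terms of $\Theta$ in
which $\nu$ acts on $\tau_4$ survive. With
\[
 \tau_0=\nu\tau_4=\omega_2\wedge\omega_3\wedge\chi_1
 +\omega_3\wedge\omega_1\wedge\chi_2+\omega_1\wedge\omega_2\wedge\chi_3,
\]
we get
\begin{equation}\label{det}
 \ell(\gamma^4)=24\,I(\tau_1)\wedge I(\tau_2)\wedge I(\tau_3)\wedge I(\tau_0).
\end{equation}

Every triple $\omega\wedge\omega'\wedge\chi$ occurring in
$\tau_0,\dots,\tau_3$ satisfies
$\int\omega\wedge\chi=\int\omega'\wedge\chi=0$. Expand
$\gamma=\<p(f_1)p(f_2)p(f_3)\>$. Each term other than
$\<f_1f_2f_3\>=\Delta_{123}$ has a factor $\<f_i\>$ or $\<f_if_j\>$. On such a
triple these factors give $\int_C\hat a=0$ and
$\int_C\hat a\wedge\hat a'=\int_Ca\wedge a'=0$. Therefore
\[
 I(\omega\wedge\omega'\wedge\chi)=6\int_C\hat\omega\wedge\hat\omega'\wedge\chi
 =6\sum_jdt_j\int_C(h_j'\omega-h_j\omega')\wedge\chi .
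\]
As $\int\omega\wedge\chi=0$, there is a unique $\d$-exact $(1,0)$-form
$\eta(\omega,\chi)$ with $\db\eta(\omega,\chi)=\omega\wedge\chi$. In terms of
coefficients in a local coordinate, this says $\db\eta=-\omega\chi$. It follows
that the quadratic differential
\[
 q(\omega,\omega',\chi)=\omega\,\eta(\omega',\chi)-\omega'\,\eta(\omega,\chi)
\]
is holomorphic. A $\d$-exact form integrates to zero against an antiholomorphic
one. So Stokes' theorem gives
\[
 \int_Ch_j'\,\omega\wedge\chi=-\int_C\db h_j'\wedge\eta(\omega,\chi)
 =-\int_C\mu_j\omega'\wedge\eta(\omega,\chi),
\]
and similarly for the other term. Thus $I(\omega\wedge\omega'\wedge\chi)$ is
the image of $6\,q(\omega,\omega',\chi)$ in $G^*=H^0(K_C^2)/W\cdot W$.

Let $q_0,\dots,q_3$ be the quadratic differentials attached in this way to
$\tau_0,\dots,\tau_3$. By \eqref{det}, it remains to show that they are
linearly independent modulo $W\cdot W$.

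\subsection*{Independence}
The construction of $q$ commutes with automorphisms of $C$. Let $\zeta$ be a
primitive cube root of unity. The automorphism $z\mapsto\zeta z$ multiplies
$\omega_1,\omega_2,\omega_3,\chi_4$ by $\zeta$, and $\chi_1,\chi_2,\chi_3$ by
$\zeta^2$. So it acts by $1$ on $q_1,q_2,q_3$, by $\zeta$ on $q_0$, and by
$\zeta^2$ on $W\cdot W$.

The branch points $0,\infty,\pm1,\pm i$ of $w$ are the vertices of an
octahedron, and they all have the same local monodromy. So the rotations of the
octahedron lift to automorphisms of $C$ commuting with $z\mapsto\zeta z$.
Projectively they act on $W$ as they do on binary quadratic forms, hence
irreducibly. They then act irreducibly on $\bigwedge^2W\otimes\chi_4$, so
$q_1,q_2,q_3$ are either independent or all zero. Two cases are left to exclude.

\emph{Suppose $q_1=q_2=q_3=0$.} The forms $\eta_i=\eta(\omega_i,\chi_4)$,
$i\le3$, then satisfy $\omega_i\eta_j=\omega_j\eta_i$. As the $\omega_i$ have
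no common zero, $\eta_i=h\,\omega_i$ for one smooth function $h$. Applying
$\db$ gives $\chi_4=-\db h$. This contradicts $\int\omega_4\wedge\chi_4=1$.

\emph{Suppose $q_0=0$.} We use vector notation:
$\omega=(\omega_1,\omega_2,\omega_3)$ and $\chi=(\chi_1,\chi_2,\chi_3)$. Put
$\beta_1=\eta(\omega_2,\chi_3)-\eta(\omega_3,\chi_2)$, and define
$\beta_2,\beta_3$ cyclically. In a local coordinate,
\[
 q_0=\omega\cdot\beta,\qquad \db\beta=-\omega\times\chi .
\]
Since $\omega$ is nowhere zero and $\omega\cdot\beta=0$, we have
$\beta=\omega\times h$ for the globally defined smooth vector function
$h=(\beta\times\bar\omega)/|\omega|^2$. Then $\omega\times(\chi+\db h)=0$, so
$\chi+\db h$ is proportional to $\omega$ at each point. By \eqref{cone}, this
forces $\omega\cdot(\chi+\db h)=0$. But
\[
 \sum_{i=1}^3\int_C\omega_i\wedge(\chi_i+\db h_i)=3 .
\]

So $\ell(\gamma^4)\ne0$, and Lemma~\ref{nonzero} is proved. \qed

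\section{There are no other equations}

\subsection*{Comparison with Pixton's relations}
Let $P_n$ be the strata algebra of $\Mrt_{4,n}$ modulo the restrictions of
Pixton's relations. These relations include the genus zero equations, are
stable under products, pull-backs and push-forwards \cite{Pi1,PPZ}, and hold in
Chow \cite{Ja}. Let $D_I$ be the divisor where the points of $I$ lie on a
rational tail. Pull-back along the proper birational map
$\Mrt_{4,n}\to\cC^n$ is given by
\[
 K_i\mapsto\psi_i-\sum_{I\ni i}D_I,\qquad
 \Delta_{ij}\mapsto\sum_{I\ni i,j}D_I .
\]
By the genus zero equations, these formulas define homomorphisms $A_n\to P_n$
compatible with forgetting points, and $P_n$ is generated over $A_n$ by the
$D_I$.

Clader and Janda \cite{CJ} proved that Pixton's double ramification class
vanishes in degrees above $g$, and that this follows from the 3-spin relations.
On $\Mrt_{4,11}$, in degree 5, their equation is $\theta^5=0$, where
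\[
 \theta=\tfrac12\sum_ia_i^2K_i-\sum_{i<j}a_ia_j\Delta_{ij},
 \qquad a_{11}=-(a_1+\dots+a_{10}).
\]
The coefficient of $a_1\cdots a_{10}$ in $\theta^5/5!$ is
\[
 \sum_M\prod_{\{i,j\}\in M}(K_{11}+\Delta_{i,11}+\Delta_{j,11}-\Delta_{ij}).
\]
Apply $p$ at the first ten points. This kills every term in which one of them
does not appear, leaving only the products of the $\Delta_{ij}$. Then
substitute $e$ for $f_{11}$. The result is \eqref{main}, up to sign. Hence
$J_n$ vanishes in $P_n$, and so in the Chow ring of $\cC^n$.

\subsection*{Proof of (a)}
We first claim that no class in the table is cohomologous to an element of $N$.

The class $\kappa_2=\frac{27}2c^2$ is nonzero in $H^4(\cM_4)$, because
$\lambda_4\lambda_3$ vanishes on the boundary of $\Mbar_4$ and
$\int\kappa_2\lambda_4\lambda_3\ne0$ \cite{Fa2}. This settles $1$, $c$ and
$c^2$.

In level 3 we have $N_3\subset J_3$, since $m=0$. The class $c\gamma$ is not
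cohomologous to zero, since its contraction with $\gamma$ is $18c^2$.

If $\varphi$ were cohomologous to an element of $N_2$, then $\varphi=\alpha cQ$
in cohomology for some number $\alpha$. Contraction gives $\alpha=1/8$.
Substituting $ex$ for one variable and contracting then gives $s=c^2/64$,
contrary to \eqref{scalars}.

If $\gamma^k$ with $k\le4$ were cohomologous to an element of $N_{3k}$, then
$\gamma^4$ would be cohomologous to an element of $N_{12}$. Modulo $J_{12}$,
such an element is a sum of factors $\<x_ix_j\>$ times primitive classes of
level 4 in ten variables. By Lemma~\ref{span}, these are multiples of $c^2$.
This contradicts Lemma~\ref{nonzero}, and the claim follows.

Now let $E\in A_n$ be homogeneous and zero in cohomology. We show by induction
on $n$ that $E\in J_n$. For each $i$,
\begin{equation}\label{split}
 E=E|_{f_i\mapsto p(f_i)}+\<ef_i\>\,E|_{f_i\mapsto1}+\<f_i\>\,E|_{f_i\mapsto e}.
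\end{equation}
The last two terms are multiples of equations on $n-1$ points, so they lie in
$J_n$. We may thus assume that $E$ is primitive. Its contractions are equations
on $n-2$ points, so $E-t_nE\in J_n$ by Lemma~\ref{weyl}(ii).

By Lemma~\ref{weyl}(i), $t_n$ induces an $\fS_n$-equivariant map
$\bar A_n\to H^*(\cC^n)$. By the claim, it is nonzero on each class in the
table. By Lemma~\ref{span}, it is therefore injective in each level. As $t_nE$
is zero in cohomology, we get $E\in N_n$. Then $t_nE\in J_n$, and so
$E\in J_n$. \qed

\subsection*{Proof of (b)}
The space $\Mrt_{4,n}$ is the relative Fulton--MacPherson compactification of
the universal curve. Let $F_n$ be the quotient of $(A_n/J_n)[D_I]$ by the
relations of \cite[Theorem 5]{FM}:
\begin{itemize}
\item $\Delta_{ij}=\sum_{I\ni i,j}D_I$;
\item $D_ID_{I'}=0$, unless $I$ and $I'$ are nested or disjoint;
\item $D_I$ annihilates $K_i-K_j$, $\Delta_{ij}+K_i$ and
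$\Delta_{il}-\Delta_{jl}$, for $i,j\in I$.
\end{itemize}
These hold in $P_n$ by the genus zero equations, so $F_n$ surjects onto $P_n$.

We use the following consequence of the blow-up construction \cite{FM,Li}; see
\cite{Pe} for its application to tautological rings. There is a finite list of
monomials $D^\mu$ in the $D_I$, each lying over a diagonal $\cC^{n(\mu)}$ of
$\cC^n$, such that
\[
 F_n=\sum_\mu\big(A_{n(\mu)}/J_{n(\mu)}\big)D^\mu,\qquad
 H^*(\Mrt_{4,n})=\bigoplus_\mu H^*(\cC^{n(\mu)})\,D^\mu .
\]
By (a), the composite
\[
 F_n\twoheadrightarrow P_n\twoheadrightarrow R^*(\Mrt_{4,n})\to H^*(\Mrt_{4,n})
\]
is injective. Hence the first two maps are isomorphisms and the third is
injective. \qed

\subsection*{Proof of (c)}
Formula \eqref{split} decomposes $R^*(\cC^n)$ into primitive parts on subsets
of the points, in parallel with the K\"unneth decomposition of $H^*(C^n)$. As
in Lemma~\ref{weyl}, the two fundamental theorems make the primitive parts of
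level $k$ into a linear functor $\Phi_k$ on the $\Sp(H)$-modules
$H^{\otimes n}$. By semisimplicity,
\[
 \Phi_k(H^{\otimes n})=\bigoplus_\lambda
 \Hom_{\Sp}(V_\lambda,H^{\otimes n})\otimes\Phi_k(V_\lambda),
\]
where $\dim\Phi_k(V_\lambda)$ is the multiplicity of $\sigma_{\lambda^T}$ in
the level $k$ part of $\bar A_{|\lambda|}$. By Lemma~\ref{span} and the claim
above, this is 1 for the nine columns and 0 otherwise. \qed

\medskip

By (c), the top group $R^{n+2}(\cC^n)$ comes from the column $c^2$. The
intersection pairing therefore matches $(k,\lambda)$ with $(4-k,\lambda)$. The
last two columns have no partner, as stated in Remark~(i).

\end{document}
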